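# Decoding Chinese Remainder Codes with Small Moduli is NP-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Chinese remainder code transmits an integer as its residues modulo $N$ pairwise coprime moduli, any $k$ of which determine it. These codes are the integer counterpart of Reed–Solomon codes. They can be decoded in polynomial time from about $N-\sqrt{kN}$ errors, and every word lies within distance $N-k$ of the code. To our knowledge, no hardness result was known for any radius in between.

We prove that decoding these codes is NP-complete. Our main result is that it stays NP-hard, under randomized reductions, when the moduli are polynomial in $N$ and the radius is far below $N-k$. This holds for $N-k-\Omega(N/\log N)$ errors at every constant rate, and for $(2/3+\kappa)(N-k)$ errors at high rate, for every $\kappa>0$. The proofs turn decoding into a question about products of moduli that encode an exact cover.

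Finally, our small moduli are primes and squares of primes. If only primes are allowed, we obtain hardness for $N-k-N^{1-\kappa}$ errors with moduli of $N^{\kappa}$ bits.

## 1 Introduction

Chinese remainder (CRT) codes, or redundant residue number systems, are a classical family of codes with applications in fault-tolerant arithmetic, average-case complexity and computational number theory [19, 10, 4]. A code is given by pairwise coprime moduli $p_1<\dots<p_N$ and a dimension $k$. A message is an integer below $p_1\cdots p_k$, and its codeword lists its $N$ residues. The basic algorithmic question is *decoding*: does some codeword differ from a given word in at most $e$ positions?

Algorithms for this problem have closely followed those for Reed–Solomon codes. After the work of Mandelbaum [17], Goldreich, Ron and Sudan [10] and Boneh [4], the algorithms of Guruswami, Sahai and Sudan [11] decode uniquely up to half the minimum distance, and list decode up to about $N-\sqrt{kN}$ errors.

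Lower bounds have not followed in the same way. Decoding general linear codes is NP-complete [3], and proving hardness for specific algebraic families is a long-standing goal (see [12]). For Reed–Solomon codes, Guruswami and Vardy [12] proved hardness at $N-k-1$ errors and asked about smaller radii. Gandikota, Ghazi and Grigorescu [8] reached $N-k-\Omega(\log N/\log\log N)$. Recently Wan and Zhang [18] reached $N-k-N^{\alpha}$ for every $\alpha<1/2$. These three results all use alphabets of superpolynomial size.

For CRT codes we know of no hardness result at all. The closest is the NP-completeness of finding a small square root modulo a composite number [16]. That problem offers two candidate residues per modulus, whereas a received word offers one.

In this paper, we show that decoding CRT codes is NP-complete. As our main result, we show hardness under randomized reductions even when the moduli are written in unary. At every constant rate, it holds $\Omega(N/\log N)$ errors below $N-k$. At high rate, it holds at any fraction above $2/3$ of the minimum distance, while the fraction $1/2$ is tractable.

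Our choice of problem is motivated by the *Egyptian prime fractions* technique of Ajdarów, Balasubramanian and Orlikowski [2]. They store a truth assignment in one rational counter as a sum of reciprocals of small primes, and recover it from the denominators. (Such sums were used earlier by Wojtczak [20] for rational subset sum.) An error pattern of a CRT code is exactly such a sum, and decoding asks to approximate a given number by one with few terms. Our reductions encode an exact cover in a product of moduli.

Unlike in [2], the numerators are chosen by the decoder, and the target need only be matched approximately. Our received words correspond to a target $a/g$ for which only the closest possible approximations qualify. This turns decoding into a congruence modulo $g$ for the common denominator. A modulus of $O(\log N)$ bits cannot be given a prescribed residue modulo a large $g$. So we choose $g$ *after* the moduli, and prescribe only Legendre symbols. We then add squares of primes as further moduli. They change no Legendre symbol, but they absorb the rest of the congruence.

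Several ingredients come from earlier work. Our received words are integer analogues of those of Cheng and Wan [5, 6], and the link between CRT decoding and smooth numbers is due to Boneh [4]. Completing a partial solution with auxiliary positions is also central in [8, 18]. The parity argument for exact covers is from [3]. Our absorption lemma combines Linnik's use of the large sieve [15] with a second-moment argument in the style of Impagliazzo and Naor [13].

## 2 Preliminaries

**Basic Notions.** We write $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. For a set $E$ of integers, $P_E$ is the product of its elements. The Legendre symbol is $\left(\frac{a}{p}\right)$. We will use that non-negative reals $z_i$ with sum $z\le 1$ satisfy
$$1+z\;\le\;\prod_i(1+z_i)\;\le\;1+z+z^2. \tag{1}$$

**Chinese Remainder Codes.** Let $2\le p_1<\dots<p_N$ be pairwise coprime and let $1\le k<N$. Put $P=p_1\cdots p_N$ and $K=p_1\cdots p_k$. The CRT code with these moduli and dimension $k$ consists of the words $(x\bmod p_1,\dots,x\bmod p_N)$ for $0\le x<K$. Its rate is $k/N$ and its minimum Hamming distance is $N-k+1$. We identify each position with its modulus.

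**Decoding.** We study the following problem.

> **CRT-Decode**
>
> *Input:* The moduli and dimension of a CRT code, a word $y$, and a radius $e$.
>
> *Question:* Is there a codeword at Hamming distance at most $e$ from $y$?

The *gap* of an instance is $d=N-k-e$. If $d\le0$ the answer is always yes. The problem is in NP, since the message is a certificate.

Our *randomized reductions* run in polynomial time and are allowed to give up. They never map a no-instance to a yes-instance, and they map a yes-instance to a yes-instance with probability at least $2/3$. So a polynomial-time algorithm in any of the regimes of Theorems 2–4 would imply NP = RP.

Our results are as follows (see also Table 1).

**Theorem 1.** *CRT-Decode is NP-complete, already for gap 1.*

**Theorem 2.** *Fix a rational $\rho\in(0,1)$ and $\kappa\in(0,1)$. CRT-Decode is NP-hard under randomized reductions when the moduli are primes of at most $N^{\kappa}$ bits, $k=\lfloor\rho N\rfloor$, and the gap is at least $N^{1-\kappa}$.*

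**Theorem 3.** *For every rational $\rho\in(0,1)$ there is $\gamma>0$ such that CRT-Decode is NP-hard under randomized reductions when all moduli are at most $N^{120}$, $k=\lfloor\rho N\rfloor$, and the gap is at least $\gamma N/\log N$.*

**Theorem 4.** *Fix $\kappa>0$. CRT-Decode is NP-hard under randomized reductions when all moduli are at most $N^{2+\kappa}$ and $e\le(2/3+\kappa)(N-k)$.*

| Moduli | Size | Rate | Radius | Reduction | Theorem |
|---|---|---|---|---|---|
| Coprime | Binary | Unrestricted | $N-k-1$ | Deterministic | 1 |
| Primes | $\le N^\kappa$ bits | Any constant | $\le N-k-N^{1-\kappa}$ | Randomized | 2 |
| Primes and their squares | $\le N^{120}$ | Any constant | $\le N-k-\gamma N/\log N$ | Randomized | 3 |
| Primes and their squares | $\le N^{2+\kappa}$ | Tends to 1 | $\le(2/3+\kappa)(N-k)$ | Randomized | 4 |

*Table 1: Regimes in which CRT-Decode is NP-hard. The exponent 120 is not optimized.*

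**Remark 5.** The order $N/\log N$ is a natural threshold. A uniformly random word is a yes-instance with probability at most $2^NK/(p_1\cdots p_{k+d})\le 2^Nk^{-d}$. Hence almost all words are no-instances once $d\ge 2N/\log_2k$.

**Exact Cover.** All our reductions start from Exact Cover by 3-Sets, which is NP-complete [9]. An instance consists of distinct triples $C_1,\dots,C_n\subseteq[m]$, where $m=3w$, and asks whether $w$ of them partition $[m]$. We may assume that $2\le w<n$ and that every element lies in some triple. Asymptotic notation refers to $n\to\infty$, and instances with small $n$ are solved by brute force. Put
$$s_i=\sum_{j\in C_i}(n+1)^j,\qquad s^*=\sum_{j\in[m]}(n+1)^j,\qquad B=\sum_{i\in[n]}s_i .$$
No carries occur in base $n+1$. So $\sum_{i\in I}s_i=s^*$ iff $I$ is an exact cover. The $s_i$ are distinct, $s^*\le B$, and $\log B=O(n\log n)$.

**Primes.** We use two classical results.

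**Fact 6** (a consequence of Huxley's theorem; see [14, Chapter 10]). *For large $x$ and $x^{2/3}\le h\le x$, the interval $[x,x+h]$ contains at least $h/(2\log x)$ primes.*

**Fact 7** (Page; see [7, Chapter 20]). *There is a constant $c_0>0$ such that every large $x$ has an associated integer $q(x)>4$ with the following property. If $M\le\exp(\sqrt{\log x})$, $q(x)\nmid M$ and $\gcd(a,M)=1$, then*
$$\sum_{p\le x,\ p\equiv a\ (\mathrm{mod}\ M)}\log p=\frac{x}{\varphi(M)}+O\!\left(x\exp(-c_0\sqrt{\log x})\right).$$

We draw random primes only from sets in which primes have inverse polynomial density. This is done by drawing uniform candidates and testing them deterministically [1]. The reduction gives up after polynomially many failures, or if two primes that should be distinct coincide. In our constructions this has probability $o(1)$.

Section 3 relates decoding to Egyptian prime fractions and proves Theorem 1. Section 4 proves Theorem 2, and Section 5 proves Theorems 3 and 4.

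## 3 Decoding and Egyptian Prime Fractions

This section turns decoding into a question about products of moduli, in two stages. The first describes error patterns as sums of fractions. The second picks targets that pin down the common denominator of such a sum.

### Stage 1: Error Patterns as Sums of Fractions

For a word $y$, let $Y\in[0,P)$ be the integer whose residues are $y$.

**Proposition 8.** *Let $E$ be a set of moduli. The codeword of $x$ agrees with $y$ outside $E$ iff there are integers $f_p$ such that*
$$\frac{Y-x}{P}=\sum_{p\in E}\frac{f_p}{p}.$$

*Proof.* The moduli are pairwise coprime, so by Bézout's identity the sums on the right are exactly the integer multiples of $1/P_E$. The left side is such a multiple iff $P/P_E$ divides $Y-x$. ∎

Decoding therefore asks for a sum of at most $e$ such fractions that approximates $Y/P$ from below to within less than $K/P$.

### Stage 2: Pinning Down the Denominator

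For positive integers $g,c$ with $\gcd(g,P)=1$, let $y(g,c)$ be the word with entries $-c\,g^{-1}\bmod p_i$. It can be computed in polynomial time.

**Lemma 9.** *Suppose that $c+g(K-1)<2P/P_E$ for every set $E$ of $e$ moduli. Then $y(g,c)$ is within distance $e$ of the code iff some set $E$ of $e$ moduli satisfies*
$$P/P_E\equiv c\pmod g\qquad\text{and}\qquad c\le P/P_E<c+gK. \tag{2}$$

*Proof.* We have $gY+c=aP$ for an integer $a$, and so
$$\frac ag-\frac{Y-x}{P}=\frac{c+gx}{gP}.$$
Suppose the codeword of $x$ agrees with $y(g,c)$ outside a set $E$ of $e$ moduli. By Proposition 8, the left side is a multiple of $1/(gP_E)$. Hence $c+gx$ is a positive multiple of $P/P_E$. By assumption it is less than $2P/P_E$, so it equals $P/P_E$. This gives (2).

Conversely, (2) gives $P/P_E=c+gx$ with $0\le x<K$. Every modulus outside $E$ divides $c+gx$, so the codeword of $x$ agrees with $y(g,c)$ there. ∎

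Theorem 1 needs only the case $g=1$. We simulate sums by products of nearly equal integers, a folklore device from the NP-hardness of finding a divisor in a given interval.

*Proof of Theorem 1.* Let $D=2\prod_{i<j}|s_i-s_j|$ and $Q=1+2D^2B^2$. The moduli are $Q+Ds_i$ for $i\in[n]$. A prime dividing two of them divides some $D(s_i-s_j)$, and hence divides $D$. All moduli are $1$ modulo $D$, so they are pairwise coprime.

Take $k=w-1$, $e=n-w$, $g=1$ and $c=Q^w+Ds^*Q^{w-1}$. Let $S$ be a set of $w$ moduli, and let $\sigma$ be the sum of the corresponding $s_i$. By (1),
$$Q^w+D\sigma Q^{w-1}\le P_S\le Q^w+(D\sigma+\tfrac12)Q^{w-1},\qquad Q^{w-1}\le K<2Q^{w-1}.$$
Thus $c+K\le2Q^w\le 2P_S$, and Lemma 9 applies with $S$ the complement of $E$. Since $D\ge2$, we have $c\le P_S<c+K$ iff $\sigma=s^*$. ∎

## 4 Lower Bounds for Prime Moduli

We now prove Theorem 2. To get gap $d$ from moduli close to $Q$, we will take $g$ close to $Q^d$. We cannot prescribe the residues of the moduli modulo such a $g$. In the first stage, we show that extra moduli, called *absorbers*, can supply almost any residue. In the second stage, we give the reduction.

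### Stage 1: Absorbing a Residue

The next lemma is also used in Section 5. Its parameters $X,L$ are reals and $m,T,H$ are positive integers. All of them depend on $n$, and $X\to\infty$.

**Lemma 10 (Absorption).** *Fix $0<\varepsilon\le1/20$ and assume the following.*

- **(A1)** *$\mathcal A$ is a set of at least $X^{1-\varepsilon}$ primes, none larger than $X$.*
- **(A2)** *$L\ge X^2$, and $\ell_1,\dots,\ell_m$ are independent random primes in $(X,L]$, none of which takes any value with probability above $L^{\varepsilon-1}$.*
- **(A3)** *$(1+10\varepsilon)\log(L^m)/\log X\le T\le X^{\varepsilon}$.*
- **(A4)** *$L^m(2/H)^T\to0$.*

*Draw $TH$ elements of $\mathcal A$ uniformly, independently of each other and of the $\ell_i$. Let $A\subseteq\mathcal A$ be any set containing them, and let $j$ be an integer with $T\le j\le|A|-T(H-1)$. Then, with probability $1-o(1)$, the $\ell_i$ are distinct and all but an $o(1)$ fraction of the units modulo $g=\ell_1\cdots\ell_m$ are products of $j$ distinct elements of $A$.*

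The idea is as follows. By the large sieve, few characters have a large average over $\mathcal A$, and a random $g$ avoids their conductors. Split the samples into $T$ groups of size $H$ and multiply one element from each group. A second-moment computation shows that this product is nearly uniform modulo $g$. The full proof is in Appendix A.

### Stage 2: The Reduction

Set
$$N=n^{\lceil3/\kappa\rceil},\quad k=\lfloor\rho N\rfloor,\quad T=\left\lfloor\tfrac{1}{10}\min(\rho,1-\rho)N\right\rfloor,\quad d=\lfloor T/n^2\rfloor,$$
and let $t=k+d$, $e=N-t$, $Q=2^{n^2}$ and $\tau=1/(121B^2)$. For large $n$ we have $d\ge N^{1-\kappa}$, $e\ge T+n$ and $k\ge 7T+n$. The instance is built as follows.

1. For each triple $C_i$, draw a prime from $[(1+10\tau s_i)Q,\ (1+10\tau s_i+\tau/N)Q]$. These are the *main moduli*.
2. Let $\mathcal A$ be the set of primes in $[Q,(1+\tau/N)Q]$. Draw $N-n$ uniform elements of $\mathcal A$. They form the set $A$ of absorbers.
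3. Draw a uniform prime $g$ from $[4\tau Q^d,\ 5\tau Q^d]$.
4. Let $c_1=\lceil(1+10\tau s^*-\tau)Q^t\rceil$. Draw $c$ uniformly among the integers in $[c_1,c_1+g)$ that are not divisible by $g$.

The output is the code with these $N$ moduli and dimension $k$, the word $y(g,c)$, and the radius $e$.

Since $\log(N/\tau)=O(n\log n)$, Fact 6 applies to all these intervals. Every modulus is below $2Q$, so it has at most $N^\kappa$ bits and is coprime to $g$.

Let $S$ be a set of $t$ moduli, and let $\sigma$ be the sum of the $s_i$ over its main moduli. The sum $z=\sum_{p\in S}(p/Q-1)$ lies in $[10\tau\sigma,\,10\tau\sigma+\tau]$, and $z^2\le(11\tau B)^2=\tau$. So (1) gives
$$1+10\tau\sigma\le P_S/Q^t\le1+10\tau\sigma+2\tau .$$
The $k$ smallest moduli are absorbers, so $Q^k\le K\le1.1\,Q^k$. As $g\le\tau Q^t/2$, we get
$$-\tau\le\frac{c}{Q^t}-(1+10\tau s^*)\le-\frac\tau2,\qquad 3\tau\le\frac{c+gK}{Q^t}-(1+10\tau s^*)\le5\tau .$$
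Therefore $c+gK<2Q^t\le2P_S$, so Lemma 9 applies. Moreover,
$$c\le P_S<c+gK\iff\sigma=s^*. \tag{3}$$

*Proof of Theorem 2.* If the output is a yes-instance, then Lemma 9 and (3) give an exact cover.

Conversely, suppose an exact cover exists. Apply Lemma 10 with a single prime $\ell_1=g$, and with $\varepsilon=1/20$, $X=2Q$, $L=5\tau Q^d$, $H=8$ and $j=e-(n-w)$. Conditions (A1) and (A2) follow from Fact 6. Condition (A3) holds because $\frac32d\le T\le X^\varepsilon$, and (A4) holds because $L\le2^T$. Also $T\le j\le N-n-7T$.

Let $E_0$ consist of the $n-w$ main moduli whose triples are not in the cover. Given all other choices, $P/(cP_{E_0})$ is a uniform unit modulo $g$. So with probability $1-o(1)$ it is congruent to $P_{E_1}$ for a set $E_1$ of $j$ absorbers. The set $E=E_0\cup E_1$ has size $e$ and satisfies the congruence in (2). Its complement has $\sigma=s^*$, so by (3) the inequalities in (2) hold as well. ∎

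## 5 Lower Bounds for Small Moduli

Theorems 3 and 4 come from one reduction with two choices of parameters. Fix $\varepsilon\le1/20$ with $1/\varepsilon$ a positive integer. Let $N,k,d,X,T,H$ be positive integers computable in time polynomial in $n$. Put
$$r=N-k,\qquad e=r-d,\qquad Q=X^2 .$$
We call these parameters *admissible* if, for large $n$:

- **(P1)** $d\ge n^5$, $\;k\ge n$, $\;r^3\le X^\varepsilon$, $\;N\le X^{1-\varepsilon}$ and $X\le n^{O(1)}$;
- **(P2)** $(2+30\varepsilon)d\le T\le e-w\le N-n-T(H-1)$;
- **(P3)** $Q^d(2/H)^T\to0$.

**Theorem 11.** *For admissible parameters, there is a randomized reduction from Exact Cover by 3-Sets to instances of CRT-Decode with length $N$, dimension $k$ and gap $d$. Every modulus is at most $Q$ and is a prime or the square of a prime.*

We proceed in three stages. The first builds the instance, the second proves it correct, and the third chooses the parameters.

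### Stage 1: Encoding the Triples in Legendre Symbols

Let $\lambda=1+1/(20nr)$, so that $\lambda^{10rn}<2$. Define $L$ by
$$L^m=\lambda^{10rw+5r}Q^d .$$
Then $Q^d\le L^m\le2Q^d$, and (P1) gives $\log L\ge n^4$.

**The main moduli.** Draw $n$ distinct primes $\pi_1,\dots,\pi_n$ uniformly from $[\lambda^{-10r-1}Q,\ \lambda^{-10r}Q]$, one for each triple. By Fact 6, this interval contains at least $Q/r^3$ primes.

**The absorbers.** Let $\mathcal A$ be the set of primes in $[X/\lambda,X]$. Fact 6 gives $|\mathcal A|\ge X/r^3\ge X^{1-\varepsilon}$. Draw $TH$ independent uniform elements of $\mathcal A$, and extend them arbitrarily to a set $A\subseteq\mathcal A$ of size $N-n$. This is possible since $TH\le N-n$ by (P2) and $N\le|\mathcal A|$ by (P1).

The absorbers are the squares $a^2$ for $a\in A$, and they lie in $[\lambda^{-2}Q,Q]$. Together with the main moduli, they form $N$ pairwise coprime integers.

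**The denominator of the target.** Let $M=4\pi_1\cdots\pi_n$. For each element $j\in[m]$, choose a residue $a_j$ modulo $M$ such that $a_j\equiv3\pmod4$, and such that $-a_j$ is a quadratic non-residue modulo $\pi_i$ if $j\in C_i$ and is $1$ modulo $\pi_i$ otherwise. Independently for each $j$, draw a uniform prime $\ell_j\equiv a_j\pmod M$ from $(L/\lambda,L]$. Put $g=\ell_1\cdots\ell_m$.

As $\ell_j\equiv3\pmod4$, quadratic reciprocity gives
$$\left(\frac{\pi_i}{\ell_j}\right)=\left(\frac{-\ell_j}{\pi_i}\right)=-1\iff j\in C_i. \tag{4}$$
Each $\ell_j$ exceeds $Q$, so $\gcd(g,P)=1$. We must check that these primes can be drawn.

**Proposition 12.** *With probability $1-o(1)$ over the main moduli, every class $a_j$ contains at least $(L-L/\lambda)/(2M\log L)$ primes of $(L/\lambda,L]$.*

*Proof.* The integers $q(L)$ and $q(L/\lambda)$ of Fact 7 do not depend on the main moduli. Each exceeds $4$, so it can divide $M$ only if it has an odd prime factor and its least such factor is a main modulus. This has probability at most $2nr^3/Q=o(1)$.

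Otherwise, apply Fact 7 at both endpoints and subtract. The main term is at least $(L-L/\lambda)/M=L\exp(-O(n\log n))$. The error is $L\exp(-\Omega(n^2))$, which for large $n$ is less than half of the main term. Each prime contributes at most $\log L$ to the sum. ∎

On this event, primes have density $\Omega(1/\log L)$ among the candidates for $\ell_j$, so sampling takes polynomial time. Also, $\ell_j$ takes no value with probability above $L^{\varepsilon-1}$.

**The received word.** Draw a uniform unit $u$ modulo $g$. Let $c\in[1,g)$ satisfy $c\equiv-Pu^{-2}\pmod g$. The output is the code with the above moduli and dimension $k$, the word $y(g,c)$, and the radius $e$.

### Stage 2: Correctness

We first describe the error sets that are allowed.

**Lemma 13.** *The output is a yes-instance iff there is a set $E$ of $e$ moduli that contains at most $w$ main moduli and satisfies $P_E\equiv-u^2\pmod g$.*

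*Proof.* Put $\Theta=P/(gK)$. Since $k\ge n$, the $r$ largest moduli are absorbers, so $\lambda^{-2r}Q^r\le P/K\le Q^r$. We also have $\lambda^{-m}L^m\le g\le L^m$ and $m\le r$. Hence
$$\lambda^{-10rw-7r}Q^e\le\Theta\le\lambda^{-10rw-4r}Q^e .$$
A set $E$ of $e$ moduli, exactly $i$ of them main, satisfies
$$\lambda^{-10ri-2r}Q^e\le P_E\le\lambda^{-10ri}Q^e .$$
Comparing these bounds, $P_E>\Theta$ iff $i\le w$.

Moreover, $10rw+7r<10rn$ gives $P_E\le Q^e<2\Theta$. So
$$c+g(K-1)<gK=P/\Theta<2P/P_E,$$
and Lemma 9 applies.

The congruence in (2) is equivalent to $P_E\equiv-u^2\pmod g$. Given this congruence and $0<c<g$, the inequalities in (2) say that $P/P_E<gK$. This is the same as $P_E>\Theta$. ∎

*Proof of Theorem 11.* Suppose the output is a yes-instance, and take $E$ from Lemma 13. For every $j\in[m]$,
$$\left(\frac{P_E}{\ell_j}\right)=\left(\frac{-u^2}{\ell_j}\right)=-1 .$$
The absorbers are squares and do not affect this symbol. By (4), the element $j$ therefore lies in an odd number of the triples $C_i$ with $\pi_i\in E$. So at most $w$ triples cover all $3w$ elements, and they form an exact cover.

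Conversely, suppose an exact cover exists, and let $E_0$ be the set of its $w$ main moduli. Condition on the event of Proposition 12, and apply Lemma 10 with $j=e-w$. We verified (A1) and (A2) in Stage 1. Condition (A3) holds because
$$(1+10\varepsilon)\frac{\log(L^m)}{\log X}\le(1+10\varepsilon)(2d+1)\le(2+30\varepsilon)d\le T\le r\le X^\varepsilon .$$
Condition (A4) follows from (P3), and the bounds on $j$ are part of (P2).

By (4), $-P_{E_0}$ is a nonzero square modulo every $\ell_j$. Fix a unit $v$, independent of $u$, with $-P_{E_0}\equiv v^2\pmod g$. Given all other choices, $u/v$ is a uniform unit modulo $g$. So with probability $1-o(1)$ it is a product of $e-w$ distinct elements of $A$. Let $E$ consist of $E_0$ and the squares of these elements. Then $|E|=e$ and
$$P_E\equiv-v^2(u/v)^2=-u^2\pmod g .$$
By Lemma 13, the output is a yes-instance. ∎

### Stage 3: Choosing the Parameters

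*Proof of Theorem 3.* Take $\varepsilon=1/20$, $N=n^6$, $k=\lfloor\rho N\rfloor$, $X=N^{60}$, $H=8$, and
$$T=\left\lfloor\tfrac1{10}\min(\rho,1-\rho)N\right\rfloor,\qquad d=\lfloor T/\log_2Q\rfloor .$$
Then $Q=N^{120}$ and $d=\Omega(N/\log N)$, and (P1) holds.

For (P2), we have $\frac72d\le T$ for large $n$. Also $T\le e-w$, because $e=(1-\rho-o(1))N$. Finally $e\le N-k\le N-n-7T$.

For (P3), we have $Q^d4^{-T}\le2^{-T}$. So the parameters are admissible, and Theorem 11 applies. ∎

*Proof of Theorem 4.* Choose $\varepsilon\le\min(1/20,\kappa/5)$ with $1/\varepsilon$ an integer. Take
$$d=n^5,\qquad T=\lceil(2+30\varepsilon)d\rceil,\qquad r=T+w+d,$$
$$X=r^{3/\varepsilon},\qquad H=X^{1-2\varepsilon},\qquad N=TH+n,\qquad k=N-r .$$
Here $H=r^{3/\varepsilon-6}$ is an integer. As $T\le r=X^{\varepsilon/3}$, condition (P1) holds. Condition (P2) holds because $e-w=T=N-n-T(H-1)$.

For (P3), note that $(1-2\varepsilon)(2+30\varepsilon)\ge2+23\varepsilon$ and $T\le4d$. So
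$$Q^d(2/H)^T\le(16X^{-23\varepsilon})^d\to0 .$$

Theorem 11 thus applies. The moduli are at most $X^2\le N^{2/(1-2\varepsilon)}\le N^{2+\kappa}$. Finally,
$$\frac{e}{N-k}\longrightarrow\frac{2+30\varepsilon}{3+30\varepsilon}<\frac23+\kappa .$$
∎

## 6 Conclusion

We have shown that decoding Chinese remainder codes is NP-complete. Under randomized reductions, it remains hard for moduli of polynomial size, both at gap $\Omega(N/\log N)$ for every constant rate and at any fraction above $2/3$ of the minimum distance for high rate.

Three questions remain. Our small moduli include squares in an essential way, so the case of *prime* moduli of polynomial size is open. We do not know whether Theorems 2–4 hold under deterministic reductions. Finally, at high rate, the radii between $1/2$ and $2/3$ of the minimum distance are still to be classified.

## A Proofs for Section 4

### A.1 Proof of Lemma 10

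We use the multiplicative large sieve [14, Theorem 7.13]. For complex numbers $\alpha_h$ and $G,Z\ge1$,
$$\sum_{q\le G}\ \sideset{}{^*}\sum_{\chi\bmod q}\Big|\sum_{1\le h\le Z}\alpha_h\chi(h)\Big|^2\le(G^2+Z)\sum_{h}|\alpha_h|^2,$$
where the star restricts the sum to primitive characters.

For a Dirichlet character $\chi$, put $\beta(\chi)=|\mathcal A|^{-1}\sum_{a\in\mathcal A}\chi(a)$. By (A2) and (A3) we have $m\le T\le X^\varepsilon\le L^\varepsilon$. In particular, the $\ell_i$ are distinct except with probability at most $m^2L^{\varepsilon-1}=o(1)$.

**Step 1: Few characters are biased.** For $i\in[m]$, let $G_i=L^i$ and $b_i=\lceil(1+10\varepsilon)\log G_i/\log X\rceil$. By (A3) we have $b_i\le T$. Since $10\varepsilon\le\frac12$ and $X\le G_i^{1/2}$,
$$G_i^{1+10\varepsilon}\le X^{b_i}\le G_i^2 .$$

Let $\alpha_h$ be the number of ordered $b_i$-tuples from $\mathcal A$ with product $h$. Then $\alpha_h=0$ for $h>X^{b_i}$. By unique factorization, $\sum_h\alpha_h^2\le b_i!\,|\mathcal A|^{b_i}$. The large sieve gives
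$$\sum_{q\le G_i}\ \sideset{}{^*}\sum_{\chi\bmod q}|\beta(\chi)|^{2b_i}\le2G_i^2\Big(\frac{T}{|\mathcal A|}\Big)^{b_i}\le2G_i^2X^{-(1-2\varepsilon)b_i}\le2G_i^{1-7\varepsilon}. \tag{5}$$
The last step uses $(1-2\varepsilon)(1+10\varepsilon)\ge1+7\varepsilon$.

**Step 2: A random $g$ avoids them.** For $J\subseteq[m]$ of size $i\ge1$, put
$$g_J=\prod_{h\in J}\ell_h,\qquad W_J=\sideset{}{^*}\sum_{\chi\bmod g_J}|\beta(\chi)|^{2b_i}.$$
We have $g_J\le G_i$, and $g_J$ takes any given value with probability at most $i!\,G_i^{\varepsilon-1}\le G_i^{2\varepsilon-1}$. So (5) yields $\mathbb E[W_J]\le2G_i^{-5\varepsilon}$.

By Markov's inequality and a union bound, the probability that $W_J>G_{|J|}^{-2\varepsilon}$ for some $J$ is at most
$$\sum_{i\ge1}2m^iL^{-3\varepsilon i}\le2\sum_{i\ge1}L^{-2\varepsilon i}=o(1).$$

Fix distinct $\ell_1,\dots,\ell_m$ for which this does not happen. Then $W_J\le G_i^{-2\varepsilon}\le X^{-\varepsilon b_i}$ whenever $|J|=i$. As $T\ge b_i$,
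$$\sideset{}{^*}\sum_{\chi\bmod g_J}|\beta(\chi)|^{2T}\le W_J^{T/b_i}\le X^{-\varepsilon T}.$$

Every non-principal character modulo $g$ is induced by a unique primitive character modulo $g_J$, for some non-empty $J$. The two characters agree on $\mathcal A$, because every $\ell_h$ exceeds $X$. Writing $\chi_0$ for the principal character modulo $g$, we obtain
$$\sum_{\chi\ne\chi_0}|\beta(\chi)|^{2T}\le2^mX^{-\varepsilon T}. \tag{6}$$

**Step 3: Products of samples are nearly uniform.** Split the $TH$ samples into $T$ groups of size $H$. Choose one sample uniformly from each group, and let $\nu$ be the distribution of their product modulo $g$. The Fourier coefficient $\hat\nu(\chi)$ is the product, over the groups, of the average of $\chi$ on that group. Taking expectations over the samples,
$$\mathbb E\,|\hat\nu(\chi)|^2=\Big(\frac1H+\Big(1-\frac1H\Big)|\beta(\chi)|^2\Big)^T\le\Big(\frac2H\Big)^T+2^T|\beta(\chi)|^{2T}.$$
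By (6), (A4) and $m\le T$,
$$\mathbb E\sum_{\chi\ne\chi_0}|\hat\nu(\chi)|^2\le L^m(2/H)^T+(4X^{-\varepsilon})^T=o(1).$$

Let $U$ be the uniform distribution on the units modulo $g$. The Cauchy–Schwarz inequality and Parseval's identity give $\|\nu-U\|_1^2\le\sum_{\chi\ne\chi_0}|\hat\nu(\chi)|^2$. Hence $\mathbb E\,\|\nu-U\|_1=o(1)$.

Let $\mathcal B$ be the set of units that are not products of $T$ distinct sampled primes. The chosen product can fall in $\mathcal B$ only if two of the chosen samples coincide. So $\mathbb E\,\nu(\mathcal B)\le T^2/|\mathcal A|\le X^{3\varepsilon-1}$, and
$$\mathbb E\,U(\mathcal B)\le\mathbb E\,\nu(\mathcal B)+\mathbb E\,\|\nu-U\|_1=o(1).$$
By Markov's inequality, $U(\mathcal B)=o(1)$ with probability $1-o(1)$.

Finally, $A$ contains at least $|A|-TH\ge j-T$ primes that were not sampled. Fix $j-T$ of them. Multiplication by their product permutes the units, and it sends every unit outside $\mathcal B$ to a product of $j$ distinct elements of $A$. ∎
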